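# Hecke eigenvalues of Klingen–Eisenstein series by bordering a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickson expressed the Hecke eigenvalues of a Klingen–Eisenstein series of squarefree level in terms of those of the underlying cusp form. We give a short elementary proof. Coset representatives in degree $n$ are obtained by putting a border around those in degree $n-1$, and the eigenvalue recursion records how the border changes the rank modulo $p$. One rearrangement of the Eisenstein series finishes the proof. The same count gives the commutation laws of Krieg and Dickson for the Siegel operator.

## 1. Statements and background

### Notation

We use the normalisations of [D]. Fix positive integers $k,N$ and a character $\chi$ modulo $N$ with $\chi(-1)=(-1)^k$. Let $J=J_n=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$. Let $G_n$ be the group of real matrices $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with ${}^tgJg=\mu(g)J$ and $\mu(g)>0$. It acts on functions on the Siegel half space $\mathfrak H_n$ by
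$$(F|g)(Z)=\mu(g)^{nk/2}\det(CZ+D)^{-k}F(g\langle Z\rangle).$$

Let $\mathcal O$ be the ring of integral $2n\times2n$ matrices with $C\equiv0\bmod N$. Put $\Gamma_n=\mathrm{Sp}_{2n}(\mathbb Z)$ and $\Gamma=\Gamma_0^{(n)}(N)=\Gamma_n\cap\mathcal O$. The formula
$$F\|_\chi g=\mu(g)^{nk/2-n(n+1)/2}\,\chi(\det A)\,F|g \tag{1}$$
defines a right action of the monoid $G_n\cap\mathcal O$. For a finite set $R$, write $F\|_\chi R=\sum_{g\in R}F\|_\chi g$.

The modular forms invariant under $\Gamma$ for this action make up $\mathcal M_k^{(n)}(N,\chi)$, with cuspidal subspace $\mathcal S_k^{(n)}(N,\chi)$. The Hecke operators $T^{(n)}(p)$ and $T_j^{(n)}(p^2)$, for $0\le j\le n$, are $F\mapsto F\|_\chi R$. Here $R$ represents $\Gamma\backslash\Gamma\alpha\Gamma$, with respectively
$$\alpha=\operatorname{diag}(1_n,p1_n),\qquad \alpha=\alpha_j=\operatorname{diag}(1_j,p1_{n-j},p^21_j,p1_{n-j}).$$
In degree $0$, forms are constants, a group element is just its multiplier, and both Hecke operators are the identity.

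A function $\varphi$ on $\mathfrak H_t$ gives a function $\varphi^\uparrow$ in any higher degree $n$, by evaluation at the upper left $t\times t$ block. Correspondingly, we embed $\mathrm{Sp}_{2t}(\mathbb R)$ in $\mathrm{Sp}_{2n}(\mathbb R)$ using the coordinates $1,\dots,t,n+1,\dots,n+t$. Let $P_{n,r}\subset G_n$ be the stabiliser of the span of the column vectors $e_{r+1},\dots,e_n$.

Suppose $l\,\|\,N$, meaning that $l\mid N$ and $\gcd(l,N/l)=1$. Factor $\chi=\chi_l\chi_{N/l}$ and put $\chi^{(l)}=\overline{\chi}_l\chi_{N/l}$. Choose $\sigma\in\Gamma_n$ congruent to $J$ modulo $l^2$ and to $1$ modulo $(N/l)^2$, and set
$$w_n(l)=l^{-1/2}\operatorname{diag}(1_n,l1_n)\,\sigma,\qquad \Phi_l(F)=\Phi(F|w_n(l)),$$
where $\Phi=\Phi_1$ is the Siegel operator. The matrix $w_n(l)$ is Dickson's $\kappa^{(n)}(l)$, scaled to have multiplier $1$.

Finally, put
$$\begin{aligned}
c^{(n-1)}(\chi)&=1+\chi(p)p^{k-n},\\
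c^{(n-1)}_{j,j}(\chi)&=\chi(p)p^{j+k-2n},\\
c^{(n-1)}_{j,j-1}(\chi)&=1+\chi(p^2)p^{2k-2n}+\chi(p)(p^{j+k-2n}-p^{j+k-2n-1}),\\
c^{(n-1)}_{j,j-2}(\chi)&=\chi(p)(p^{k-j+1}-p^{k+j-2n-1}),
\end{aligned}$$
and $c^{(n-1)}_{j,i}=0$ for all other $i$.

### The Eisenstein series

Let $0\le r<n$ and $k>n+r+1$. Write $N=l_0l_1\cdots l_{n-r}$ with pairwise coprime factors. For squarefree $N$, these factorisations are Dickson's labels for the $r$-cusps. Define
$$\psi_n=\chi,\qquad \psi_{t-1}=\psi_t^{(l_{t-r})},\qquad w_t=w_t(l_{t-r})\quad(r<t\le n),\qquad \rho=w_n\cdots w_{r+1}.$$
Thus $\psi_r=\overline\chi_{l_1\cdots l_{n-r}}\chi_{l_0}$. The Klingen–Eisenstein series of $f\in\mathcal S_k^{(r)}(N,\psi_r)$ at this cusp is
$$E(f)=\sum_{\gamma\in H\backslash\Gamma}\varphi\|_\chi\gamma,\qquad \varphi=f^\uparrow|\rho^{-1},\qquad H=\Gamma\cap\rho P_{n,r}\rho^{-1}. \tag{2}$$
The sum makes sense when
$$\varphi\|_\chi h=\varphi\quad\text{for all }h\in H. \tag{$*$}$$
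If $(*)$ fails, no modular form has boundary value $f$ at this cusp (see §6), and we put $E(f)=0$.

The series converges absolutely and locally uniformly, by Klingen's classical estimate [Kl, §5]. That estimate is the locally uniform convergence, for $k>n+r+1$, of
$$\sum_{\gamma\in(\Gamma_n\cap P_{n,r})\backslash\Gamma_n}\bigl|(b^\uparrow|\gamma)(Z)\bigr|,\qquad b=(\det\operatorname{Im})^{-k/2}\text{ on }\mathfrak H_r.$$
It applies because $|f|\ll b$ and $\rho^{-1}\Gamma\rho$ is commensurable with $\Gamma_n$.

### The theorems

**Theorem A** (the main theorem, [D, Theorem 8.3]). *Let $p\nmid N$.*

1. *If $f|T^{(r)}(p)=\lambda^{(r)}f$, then $E(f)|T^{(n)}(p)=\lambda^{(n)}E(f)$, where*
$$\lambda^{(n)}=\lambda^{(r)}\prod_{t=r+1}^n\chi_{l_{t-r}}(p^t)\,c^{(t-1)}(\psi_{t-1}).$$
2. *If $f|T^{(r)}_j(p^2)=\lambda_j^{(r)}f$ for $0\le j\le r$, then $E(f)|T_j^{(n)}(p^2)=\lambda_j^{(n)}E(f)$ for $0\le j\le n$, where*
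$$\lambda_j^{(t)}=\chi_{l_{t-r}}(p^{2t})\sum_{i=0}^{t-1}c_{j,i}^{(t-1)}(\psi_{t-1})\,\lambda_i^{(t-1)}\qquad(r<t\le n).$$

**Theorem B** ([D, Theorems 1.1 and 1.2]). *Let $k\ge 1$, $F\in\mathcal M_k^{(n)}(N,\chi)$ and $l\,\|\,N$. If $p\nmid N$, or if $l=1$ and $p$ is any prime, then*
$$\begin{aligned}
\Phi_l(F|T^{(n)}(p))&=\chi_l(p^n)\,c^{(n-1)}(\chi^{(l)})\;\Phi_l(F)|T^{(n-1)}(p),\\
\Phi_l(F|T_j^{(n)}(p^2))&=\chi_l(p^{2n})\sum_{i=0}^{n-1}c^{(n-1)}_{j,i}(\chi^{(l)})\;\Phi_l(F)|T_i^{(n-1)}(p^2).
\end{aligned}$$
*The operators on the right are taken with character $\chi^{(l)}$.*

Theorem A incorporates two necessary corrections to [D].

- The product in part 1 is printed there with $c^{(t)}$ in place of $c^{(t-1)}$. This is a misprint, as [D, Lemma 8.1] shows.
- For $n-r\ge2$, the series is written there as an iterated sum, which repeats terms and diverges if read literally. Formula (2) is that sum with each coset counted once. Section 6 gives the details.

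### Previous proofs

Zharkovskaya [Z] proved a general commutation relation between $\Phi$ and the Hecke algebra, and Andrianov [A] extended it to arbitrary level. For $N=1$, Theorem B is classical for $T(p)$ [F, Satz IV.4.4] and is due to Krieg [Kr] for $T_j(p^2)$. Walling [W] computed the eigenvalues for $r=0$ in arbitrary level.

The only proof of Theorem A in full that I know is Dickson's, which has two halves.

- The first half proves Theorem B. It uses the Hafner–Walling formulas [HW] for Fourier coefficients, a classification of lattices under projection, counts of isotropic subspaces, and a Gaussian-binomial change of generators.
- The second half deduces Theorem A. It uses the classification of cusps, normality of Hecke operators for the Petersson product, and the decomposition of $\mathcal M_k^{(n)}(N,\chi)$ into Eisenstein strata.

One could instead work with Satake parameters. One then needs Krieg's theorem as an input, or must extract the recursion from the Satake images of the $T_j(p^2)$. Those images are double sums involving the numbers of symmetric matrices of each rank over $\mathbb F_p$ [G, Proposition 18.1].

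### What is new

The contribution is the proof, which uses none of the results just listed. The first half is replaced by finding the rank of a matrix with one added row and column (Lemma 2). This yields an identity valid for *arbitrary functions* (Proposition 3), which therefore applies to a single term of the Eisenstein series. The second half then reduces to reordering the sum. The proof never uses that $N$ is squarefree.

Apart from the convergence of (2), Theorem A needs only three textbook facts (see [F]):

- $\Gamma_n$ acts transitively on primitive integral vectors.
- $\Gamma_n\to\mathrm{Sp}_{2n}(\mathbb Z/M)$ is onto for every $M$.
- An integral matrix of multiplier $p$ or $p^2$ lies in $\Gamma_n\alpha\Gamma_n$ for one of the matrices $\alpha$ above (symplectic elementary divisors).

The individual devices have precedents. Taking representatives in a parabolic subgroup is the basis of [Z] and [A]. Bordering is the classical way to count symmetric matrices by rank [M]. Conjugation by $w_n(l)$ is as in Asai [As] and [D, Lemma 7.2], and is reproved here. The final reordering is an elementary form of the familiar Hecke equivariance of Eisenstein series. I know Krieg's paper only through its stated result, so I claim no priority for the level-one count taken by itself.

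## 2. Bordering coset representatives

In §§2–4 we fix $p\nmid N$ and $\mu\in\{p,p^2\}$. *Rank* always means rank modulo $p$.

Let $Y_j$ be the set of integral matrices in $G_n$ of multiplier $\mu$ and rank $j$. By elementary divisors, $Y_j=\Gamma_n\alpha_j\Gamma_n$. When $\mu=p$, only $j=n$ occurs. In that case we read $\alpha_n$ as $\operatorname{diag}(1_n,p1_n)$, $c^{(n-1)}_{n,n-1}$ as $c^{(n-1)}$, and $\lambda_n^{(n)}$ as $\lambda^{(n)}$. This lets us treat both values of $\mu$ together.

Put $X_j=Y_j\cap\mathcal O$.

**Lemma 1.** *We have $X_j=\Gamma\alpha_j\Gamma$, and the natural map $\Gamma\backslash X_j\to\Gamma_n\backslash Y_j$ is bijective.*

*Proof.* If $g,h\in X_j$ and $gh^{-1}\in\Gamma_n$, then $gh^{-1}\in\Gamma$, because $h$ is invertible modulo $N$. So the map is injective.

Given $g=\gamma_1\alpha_j\gamma_2\in Y_j$, choose $\gamma\in\Gamma_n$ congruent to $\gamma_2$ modulo $\mu$ and to $1$ modulo $N$. Then $\alpha_j\gamma_2\gamma^{-1}\alpha_j^{-1}$ is integral, so $\Gamma_ng=\Gamma_n\alpha_j\gamma$ with $\gamma\in\Gamma$. This gives surjectivity. If $g\in X_j$, injectivity now gives $g\in\Gamma\alpha_j\gamma$. ∎

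By a *transversal* $R_j$ we mean a set of representatives for $\Gamma\backslash X_j$.

Reorder the coordinates so that the $n$-th comes first, with the $2n$-th still last, and write $J'=J_{n-1}$. The elements of $P_{n,n-1}$ are the matrices
$$g=\begin{pmatrix}a&u&s\\0&g'&v\\0&0&d\end{pmatrix},\qquad ad=\mu(g')=\mu(g),\quad u=yg'/d,\quad v=-J'\,{}^ty, \tag{3}$$
where $g'\in G_{n-1}$, $y$ is any row vector and $s$ is any scalar. Indeed, multiplying out $gJ\,{}^tg=\mu(g)J$ gives the condition on multipliers and the relation $av=-g'J'\,{}^tu$, whose solutions are those displayed.

**Lemma 2.** *Let $R'_i$ be transversals in degree $n-1$. There are transversals $R_j$ in degree $n$ consisting of matrices (3) with $g'\in\bigcup_iR'_i$. For each $g'\in R'_i$, the members with middle block $g'$ are counted by the following table. Its last three rows occur only for $\mu=p^2$.*

| $a$ | rank $j$ | number |
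|---|---|---|
| $\mu$ | $i+1$ | $1$ |
| $1$ | $i+1$ | $\mu^n$ |
| $p$ | $i$ | $p^i$ |
| $p$ | $i+1$ | $p^{i+1}-p^i$ |
| $p$ | $i+2$ | $p^{2n-1-i}-p^{i+1}$ |

*Proof.* By transitivity on primitive vectors, each coset in $\Gamma_n\backslash\bigcup_jY_j$ contains a matrix (3) with $a,d>0$. This matrix is unique up to left multiplication by integral matrices (3) with $a=d=1$.

Use the middle block of such a factor to put $g'$ in $\bigcup_iR'_i$, as Lemma 1 allows. The remaining factors have middle block $1$. The one with integral parameters $(y_0,s_0)$ acts by
$$(y,s)\longmapsto(y+dy_0,\;s-y_0J'\,{}^ty+ds_0).$$
So we get each coset exactly once by choosing
$$d\mid\mu,\qquad g'\in\textstyle\bigcup_iR'_i,\qquad y\bmod d\ \text{ with }\ yg'\equiv0\bmod d,\qquad s\bmod d.$$
These matrices lie in $\mathcal O$, since their $C$-block is that of $g'$ padded with zeros. By Lemma 1, sorting them by rank gives transversals $R_j$.

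Fix $g'\in R'_i$. Let $L=\mathbb Z^{2n-2}$, viewed as row vectors, and put
$$g^*=\mu g'^{-1}=J'^{-1}\,{}^tg'J'.$$
This is an integral matrix of rank $i$.

*Case $d=1$.* There is one matrix, $\operatorname{diag}(\mu,g',1)$, and it has rank $i+1$.

*Case $d=\mu$.* Here $y$ runs through $Lg^*/\mu L\cong L/Lg'$, which has order $\det g'=\mu^{n-1}$. With the choices of $s$, this gives $\mu^n$ matrices. In each of them $a=1$, the last row vanishes modulo $p$, and $v=-g'J'\,{}^tu$ lies in the column space of $g'$. So the rank is $i+1$.

*Case $a=d=p$.* We need the rank of
$$\begin{pmatrix}u&s\\g'&v\end{pmatrix}.$$
The class $\bar y$ of $y$ modulo $p$ runs through the left kernel of $g'$, which has $p^{2n-2-i}$ elements. This kernel contains the row space $W$ of $g^*$ modulo $p$, which has $p^i$ elements. Modulo $p$,
$$u\in\text{row space of }g'\iff\bar y\in W\iff v\in\text{column space of }g'.$$
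For the first equivalence, multiply the condition $u\in Lg'+pL$ by $pg'^{-1}$ to get $y\in pL+Lg^*$. For the second, note that ${}^tv=yJ'$ and that $WJ'$ is the row space of ${}^tg'$.

If $\bar y\notin W$, the added column and the added row each raise the rank. So all $p$ values of $s$ give rank $i+2$.

If $\bar y\in W$, then $(g'\ \ v)$ has rank $i$, and its row space contains exactly one vector beginning with $u$. So one value of $s$ gives rank $i$, and the other $p-1$ give rank $i+1$. These are the last three rows of the table. ∎

## 3. Raising the degree by one

**Proposition 3.** *Let $R'_i$ and $R_j$ be as in Lemma 2, let $l\,\|\,N$, and put $w=w_n(l)$. Then each $wR_jw^{-1}$ is a transversal. For every function $\phi$ on $\mathfrak H_{n-1}$,*
$$(\phi^\uparrow|w^{-1})\,\|_\chi\,wR_jw^{-1}=\chi_l(\mu^n)\sum_ic_{j,i}^{(n-1)}(\chi^{(l)})\;\bigl(\phi\|_{\chi^{(l)}}R'_i\bigr)^\uparrow\big|\,w^{-1}. \tag{4}$$

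*Proof.* Let $g$ be as in (3), and let $Z'$ be the upper left block of $Z$. In the original coordinates, with primes marking the blocks of $g'$,
$$A=\begin{pmatrix}A'&0\\ *&a\end{pmatrix},\qquad CZ+D=\begin{pmatrix}C'Z'+D'&*\\0&d\end{pmatrix}.$$
Hence the upper left block of $g\langle Z\rangle$ is $g'\langle Z'\rangle$, and $\phi^\uparrow|g=\mu(g)^{k/2}d^{-k}(\phi|g')^\uparrow$. For $g\in\mathcal O$ and any character $\psi$ modulo $N$, definition (1) turns this into
$$\phi^\uparrow\|_\psi g=\psi(a)\,a^k\mu(g)^{-n}\,(\phi\|_\psi g')^\uparrow. \tag{5}$$

Sum the factor $\psi(a)a^k\mu^{-n}$ over the table. The first two rows contribute $\psi(\mu)\mu^{k-n}+1$, with $i=j-1$. The last three contribute $\psi(p)p^{k-2n}$ times
$$p^j,\qquad p^j-p^{j-1},\qquad p^{2n+1-j}-p^{j-1},$$
with $i=j,\ j-1,\ j-2$ respectively. The totals are exactly the constants $c_{j,i}^{(n-1)}(\psi)$, so
$$\phi^\uparrow\|_\psi R_j=\sum_ic_{j,i}^{(n-1)}(\psi)\,(\phi\|_\psi R'_i)^\uparrow. \tag{6}$$

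It remains to conjugate by $w=l^{-1/2}\operatorname{diag}(1_n,l1_n)\sigma$. For integral $g$, the matrix $\sigma g\sigma^{-1}$ is congruent to $\left(\begin{smallmatrix}D&-C\\-B&A\end{smallmatrix}\right)$ modulo $l$ and to $g$ modulo $N/l$. So $\sigma\mathcal O\sigma^{-1}$ is defined by $B\equiv0\bmod l$ and $C\equiv0\bmod N/l$. Conjugation by $\operatorname{diag}(1_n,l1_n)$ replaces $(B,C)$ by $(B/l,lC)$. Therefore $w\mathcal Ow^{-1}=\mathcal O$.

Conjugation by $w$ preserves multipliers, and it preserves ranks because $p\nmid l$. So it preserves $\Gamma$ and $X_j$, and carries transversals to transversals.

The $A$-block of $wgw^{-1}$ is congruent to $D$ modulo $l$ and to $A$ modulo $N/l$. For $g\in G_n\cap\mathcal O$ we have $\det A\det D\equiv\mu(g)^n\bmod N$. When $\mu(g)$ is prime to $N$, it follows that for any function $F$ on $\mathfrak H_n$,
$$(F|w^{-1})\|_\chi\,wgw^{-1}=\chi_l(\mu(g)^n)\,(F\|_{\chi^{(l)}}g)|w^{-1}. \tag{7}$$
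Take $F=\phi^\uparrow$, sum over $g\in R_j$, and apply (6) with $\psi=\chi^{(l)}$. ∎

## 4. Proof of Theorem A

We may assume $(*)$.

**Step 1: a single term.** For $r\le t\le n$, put
$$\rho_t=w_t\cdots w_{r+1},\qquad Q_t=\rho_tP_{t,r}\rho_t^{-1},\qquad \varphi_t=f^\uparrow|\rho_t^{-1}\ \text{ on }\mathfrak H_t.$$
We claim that there are transversals $R_j^{(t)}$ in degree $t$ such that
$$R_j^{(t)}\subset Q_t\qquad\text{and}\qquad\varphi_t\|_{\psi_t}R_j^{(t)}=\lambda_j^{(t)}\varphi_t. \tag{8}$$
For $t=r$ we have $Q_r=G_r$, and (8) is the hypothesis on $f$.

To pass from $t-1$ to $t$, border the transversals by Lemma 2 and conjugate by $w_t$. Since $\varphi_t=\varphi_{t-1}^\uparrow|w_t^{-1}$, and since $\psi_t$ and $\chi$ have the same component modulo $l_{t-r}$, identity (4) gives the equation in (8).

For the containment, let $g\in P_{t,t-1}$ have middle block in $Q_{t-1}$. Then $\rho_{t-1}^{-1}g\rho_{t-1}$ lies in $P_{t,t-1}$ and has middle block in $P_{t-1,r}$. Hence it lies in $P_{t,r}$, which says that $w_tgw_t^{-1}\in Q_t$. This proves (8).

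**Step 2: reordering the sum.** Write $X=X_j$, $R=R_j^{(n)}$ and $Q=Q_n$, so that $H=\Gamma\cap Q$ and $\varphi=\varphi_n$. Let $S$ represent $H\backslash\Gamma$. We claim that
$$\bigsqcup_{g\in R,\ \gamma\in S}H\gamma g\;=\;X\;=\bigsqcup_{g\in R,\ \gamma\in S}Hg\gamma. \tag{9}$$
The first equality is clear.

For the second, $R\subset Q$ gives $X\subset\Gamma Q$ and $X\cap Q=\bigsqcup_{g\in R}Hg$. The set $X$ is stable under $x\mapsto\mu x^{-1}=J^{-1}\,{}^txJ$, and $Q$ contains the positive scalars. So also $X\subset Q\Gamma=\bigsqcup_{\gamma\in S}Q\gamma$. Since $X\cap Q\gamma=(X\cap Q)\gamma$, the claim follows.

By $(*)$, the function $\varphi\|_\chi x$ depends only on the coset $Hx$. Absolute convergence, (9) and (8) now give
$$E(f)\|_\chi R=\sum_{g,\gamma}\varphi\|_\chi\gamma g=\sum_{g,\gamma}\varphi\|_\chi g\gamma=\sum_{\gamma\in S}(\varphi\|_\chi R)\|_\chi\gamma=\lambda_j^{(n)}E(f).$$
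Taking $\mu=p$ gives part 1, and taking $\mu=p^2$ gives part 2. ∎

## 5. Proof of Theorem B

Let $F$ be a modular form of degree $n$ for any congruence subgroup, and put $F^{[r]}=(\Phi^{n-r}F)^\uparrow$. The Fourier expansion shows that
$$F^{[r]}(Z)=\lim_{\tau\to\infty}F(Z+\sqrt{-1}\,\tau V)$$
for every $V=\operatorname{diag}(0_r,V_2)$ with $V_2$ positive definite.

Let $g\in P_{n,r}$ be rational up to a scalar. Adding $\sqrt{-1}\,\tau V$ to $Z$ leaves $CZ+D$ unchanged. It adds $\sqrt{-1}\,\tau\widetilde V$ to $g\langle Z\rangle$, where $\widetilde V=\mu(g)^{-1}AV\,{}^tA$ has the same form as $V$. Hence
$$(F|g)^{[r]}=F^{[r]}|g. \tag{10}$$

Now let $F\in\mathcal M_k^{(n)}(N,\chi)$ and $w=w_n(l)$. By (7) with multiplier $1$, the form $F|w$ has character $\chi^{(l)}$, and hence so does $\Phi_lF$.

**The case $p\nmid N$.** By (10), the map $F\mapsto(\Phi_lF)^\uparrow|w^{-1}=(F|w)^{[n-1]}|w^{-1}$ commutes with each element of $wR_jw^{-1}$. So for $\phi=\Phi_lF$, the left side of (4) equals $\Phi_l(F\|_\chi wR_jw^{-1})^\uparrow|w^{-1}$. Removing $|w^{-1}$ and $\uparrow$ from both sides of (4) gives the theorem.

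**The case $p\mid N$, $l=1$.** Here $\chi(p)=0$, so $c^{(n-1)}=c^{(n-1)}_{j,j-1}=1$ and the other constants vanish.

If $j<n$, every element of $\Gamma\alpha_j\Gamma$ has $p\mid\det A$. By (1), $T_j^{(n)}(p^2)$ is then zero, and so is $T_{j-1}^{(n-1)}(p^2)$.

For $T^{(n)}(p)$ and $T_n^{(n)}(p^2)$, the cosets are represented by $\left(\begin{smallmatrix}1_n&M\\0&\mu1_n\end{smallmatrix}\right)$, with $M$ symmetric modulo $\mu$. The coset of $g$ corresponds to $M\equiv A^{-1}B$. These operators therefore replace the Fourier coefficient $a(T)$ by $a(\mu T)$, and so commute with $\Phi$. ∎

## 6. Comparison with the definition in [D]

This section is not used in the proofs. It checks that Theorem A loses nothing from Dickson's statement.

**The iterated sum.** In our notation, Dickson's lift of a form $G$ from degree $n-1$ to degree $n$ is
$$E_l(G)=\sum_{\gamma\in(\Gamma\cap wP_{n,n-1}w^{-1})\backslash\Gamma}(G^\uparrow|w^{-1})\|_\chi\gamma,\qquad w=w_n(l).$$
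For $r=n-1$ this is exactly (2). For smaller $r$ he writes $E_{l_{n-r}}\circ\cdots\circ E_{l_1}(f)$, which applies $E_l$ to non-cuspidal forms.

This cannot be read literally. Take $N=1$, $n=2$, $r=0$ and $f=1$, so that the first lift is the elliptic Eisenstein series $E_k$. The matrices $\operatorname{diag}(U,{}^tU^{-1})$ with $U\in\mathrm{SL}_2(\mathbb Z)$ contribute to the second lift one term $E_k(xZ\,{}^tx)$ for each pair $\pm x$ of primitive vectors in $\mathbb Z^2$. These terms tend to $1$, so the sum diverges.

The cause is repetition of terms. For $g\in\Gamma\cap P_{n,n-1}$ we have $a=\pm1$. So (5), (7) and $\chi(-1)=(-1)^k$ give
$$\varphi_n\|_\chi\,w_ngw_n^{-1}=(\varphi_{n-1}\|_{\psi_{n-1}}g')^\uparrow|w_n^{-1}, \tag{11}$$
and $g'$ runs through all of $\Gamma_0^{(n-1)}(N)$. By induction, the terms obtained by multiplying out the iterated sum are exactly the functions $\varphi\|_\chi\gamma$ with $\gamma\in\Gamma$. Taking one term for each coset $H\gamma$ gives (2). This is the classical Klingen series, and it converges throughout the range $k>n+r+1$ stated in [D, Theorem 8.3].

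**Condition $(*)$.** For $r=n-1$, condition $(*)$ always holds, by (11). For smaller $r$ it can fail. For example, [W, Proposition 3.6] determines the $0$-cusps of squarefree level that carry no Eisenstein series.

However, $(*)$ holds whenever $f$ has any lift at all. Suppose that $F\in\mathcal M_k^{(n)}(N,\chi)$ satisfies $\Phi_{l_1}\cdots\Phi_{l_{n-r}}F=f$, which is the property of the lift used in [D]. By (10), $f=\Phi^{n-r}(F|\rho)$, so $\varphi=(F|\rho)^{[r]}|\rho^{-1}$. For $h\in H$, applying (10) to $\rho^{-1}h\rho\in P_{n,r}$ gives
$$\varphi\|_\chi h=\bigl((F\|_\chi h)|\rho\bigr)^{[r]}\big|\rho^{-1}=\varphi.$$
Thus Theorem A covers every case in which a lift exists.
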